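\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Ad{\mathbf{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\Ai{\mathcal{A}}
\newcommand\Sch{\mathcal{S}}
\newcommand\N{\mathfrak{N}}
\newcommand\one{\mathbf{1}}
\newcommand\tX{{\widetilde X}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\eps{\epsilon}
\newcommand\pl{\preccurlyeq}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\p{\mathfrak{p}}
\newcommand{\ft}[1]{\widehat{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
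\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

\title[Manin's conjecture for a del Pezzo surface of degree two]{Manin's
  conjecture for a singular del Pezzo surface of degree two over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Over every number field, the del Pezzo surface of degree two with an
  $\mathbf{E}_7$ singularity is shown to satisfy Manin's conjecture, with
  Peyre's constant and a power-saving error term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a split del Pezzo surface over a number field $K$, with at most du
Val singularities and with minimal desingularization $\tX$. Let $U\subset X$
be the complement of the lines, and let $H$ be an anticanonical height. In its
original form, Manin's conjecture \cite{FMT89} asserts that
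\begin{equation*}
  N_{U,H}(B) := |\{P \in U(K) \mid H(P) \le B\}| \sim c_H B(\log B)^{\rho-1}
\end{equation*}
as $B\to\infty$. Here $\rho$ is the rank of $\Pic\tX$, and a formula for $c_H$
was proposed by Peyre \cite{Pey95}. The problem becomes harder as the degree
of $X$ decreases.

Over arbitrary number fields, most of the known cases come from a group acting
with a dense orbit. This covers toric varieties \cite{BT98}, equivariant
compactifications of vector groups \cite{CT02} and, in a recent preprint,
those of solvable groups \cite{TTT26}. Universal torsors give further
examples, among them a singular quartic del Pezzo surface \cite{FP16} and the
split smooth quintic one \cite{BD25}. All del Pezzo surfaces covered by these
results have degree at least three.

Over $\QQ$, the conjecture is also known for several nontoric singular cubic
surfaces, beginning with \cite{BBD07}. In degree two, the literature contains
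a single case (see the account in \cite[\S 1.1]{CDH26}). This is the surface
$X\subset\PP(2,1,1,1)$ given by
\begin{equation}\label{eq:surface}
  x_0^2+x_1x_2^3+x_1^3x_3=0,
\end{equation}
which has one singular point, of type $\mathbf{E}_7$, and one line
$\{x_0=x_1=0\}$. Baier and Browning \cite{BB13} proved that
$N_{U,H}(B)=c_HB(\log B)^7(1+o(1))$ for $K=\QQ$. The automorphism group of $X$
is one-dimensional \cite{CP21}, so no group acts with a dense orbit.

We prove the conjecture for \eqref{eq:surface} over every number field, with
all lower order terms and a power saving. To our knowledge, this is the first
case of degree two over a number field other than $\QQ$. The error term is new
also for $K=\QQ$.

We identify $U$ with the affine plane through
$(x,y)\mapsto(y:1:-x:x^3-y^2)$. The Weil height of $(x_1:x_2:x_3)$ is then
$H^0=\prod_vH_v^0$, where $v$ runs over the places of $K$ and
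\begin{equation*}
  H_v^0(x,y):=\max\{1,|x|_v,|y^2-x^3|_v\}.
\end{equation*}
More generally, we call $H=\prod_vH_v$ \emph{admissible} if $H_v=H_v^0$ for
almost all $v$, and if for each $v$ we have $H_v\asymp H_v^0$ on $K_v^2$ and,
for some $C\geq1$,
\begin{equation}\label{eq:holder}
  |H_v(P)-H_v(P')|\le C H_v^0(P)^C|P-P'|_v^{1/C}\quad\text{whenever }|P-P'|_v\le1.
\end{equation}

\begin{theorem}\label{thm:main}
  Let $K$ be a number field, let $X$ be the surface \eqref{eq:surface} over
  $K$, and let $H$ be an admissible height. There are $\delta>0$ and a
  polynomial $Q$ of degree $7$ such that, for $B\ge1$,
  \begin{equation*}
    N_{U,H}(B)=BQ(\log B)+O(B^{1-\delta}).
  \end{equation*}
  The leading coefficient of $Q$ is
  \begin{equation*}
    c_H=\frac{\rho_K^8}{87091200}\prod_{v\mid\infty}\omega_v
    \prod_{v\nmid\infty}\left(1-\frac1{q_v}\right)^8\omega_v,
    \qquad \omega_v:=\int_{K_v^2}\frac{\dd x\dd y}{H_v(x,y)}.
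  \end{equation*}
  Here $\rho_K$ is the residue of $\zeta_K$ at $1$, $q_v$ is the order of the
  residue field at $v$, and the measures are those of
  Section~\ref{sec:notation}. For $H=H^0$, the product over the finite places
  equals
  \begin{equation*}
    \frac1{|d_K|}\prod_{v\nmid\infty}\left(1-\frac1{q_v}\right)^8
    \left(1+\frac8{q_v}+\frac1{q_v^2}\right),
  \end{equation*}
  where $d_K$ is the discriminant of $K$.
\end{theorem}

Both $\delta$ and the implied constant may depend on $K$ and $H$. In
Section~\ref{sec:proof}, we check that $c_H$ is Peyre's constant. We also
deduce the asymptotic formula for every continuous adelic metric, and hence
the equidistribution of $U(K)$.

The proof compares a sum over $K^2$ with an integral over $\Ad^2$, where $\Ad$
is the ring of adeles of $K$. Fix a finite set $S$ of places that contains the
archimedean places, those dividing $6d_K$, and those with $H_v\ne H_v^0$. For
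$P=(x,y)\in\Ad^2$, let $\fa(P)$ be the least common denominator of $x$ and
$y^2-x^3$ outside $S$. This is an ideal of norm $\prod_{v\notin S}H_v(P)$. For
a function $W$ on $K_S^2=\prod_{v\in S}K_v^2$, put
\begin{equation*}
  E(W,\fa):=\sum_{\substack{P\in K^2\\\fa(P)=\fa}}W(P)
  -\int_{\substack{P\in\Ad^2\\\fa(P)=\fa}}W(P)\dd P.
\end{equation*}

\begin{theorem}\label{thm:error}
  Let $W=\bigotimes_{v\in S}W_v$ with $W_v\in C_c^\infty(K_v^2)$, and let
  $w\in C_c^\infty(\RR_{>0})$.
  \begin{enumerate}
  \item We have $E(W,\fa)\ll_{W,\eps}\N\fa^{1/2+\eps}$ for every $\eps>0$.
  \item There are $\lambda\in\CC$ and $\delta>0$ such that, for $Y\ge1$,
    \begin{equation*}
      \sum_\fa w(\N\fa/Y)E(W,\fa)=\lambda Y+O_{W,w}(Y^{1-\delta}).
    \end{equation*}
  \end{enumerate}
\end{theorem}

Only squarefull ideals occur as $\fa(P)$. Summing (1) over $\N\fa\le Y$
therefore gives $O(Y^{1+\eps})$, which just fails to be smaller than the main
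term. Part (2) closes this gap. A term of order $Y$ is natural here, since the
curve $y^2=x^3$ alone has $\asymp B$ points of height at most $B$.

The idea of applying Poisson summation twice, with a reciprocity law for the
cubic phase in between, is due to Baier and Browning \cite{BB13}. They use it
for a congruence on the universal torsor. We apply it on $\Ad^2$, where
Chambert-Loir and Tschinkel \cite{CT02} use a single Poisson summation for
equivariant compactifications. Reciprocity then says only that an additive
character of $\Ad/K$ is trivial on $K$. The dual terms factor into local
integrals, and units and ideal classes play no role. The frequencies that are
trivial in $y$ lead to quadratic exponential sums over reduced residues. This
is the way in which Derenthal and Frei \cite[\S 2]{DF15} count quadratic
residues for the $\mathbf{E}_6$ cubic surface over imaginary quadratic fields.

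The summation formula is proved in Section~\ref{sec:formula}. The local
integrals are estimated in Section~\ref{sec:local}, which gives (1). In
Section~\ref{sec:summations}, we isolate the part of the dual sum that is of
critical size and evaluate it on average. This gives a uniform version of (2),
from which Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.

\subsection{Notation}\label{sec:notation}
The absolute value $|\cdot|_v$ is normalized by $\mathrm{d}(ax)=|a|_v\dd x$, so
that the product formula holds. On $K_v^2$, it denotes the maximum norm. For
finite $v$, we write $\OO_v$, $\p_v$, $\varpi_v$ for the valuation ring, its
maximal ideal and a uniformizer. For archimedean $v$, we put $q_v:=2$. The
index $v$ is dropped when the place is fixed.

Let $\psi=\prod_v\psi_v$ be the standard character of $\Ad/K$, and give each
$K_v$ the self-dual measure \cite{Tat67}. This is Lebesgue measure on $\RR$ and
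twice Lebesgue measure on $\CC$, and
$\prod_{v\nmid\infty}\vol(\OO_v)=|d_K|^{-1/2}$. For $v\notin S$, the conductor
of $\psi_v$ is $\OO_v$, and $\vol(\OO_v)=1$. Schwartz--Bruhat spaces are denoted
by $\Sch(\cdot)$. At a finite place, smooth means locally constant.

For a finite set of places $\Sigma\supseteq S$, let $\OO_\Sigma$ be the ring of
$\Sigma$-integers, and let $K_\Sigma$, $|\cdot|_\Sigma$, $\psi_\Sigma$ be the
products of the local objects over $v\in\Sigma$. Gothic letters denote nonzero
ideals of $\OO_K$ coprime to $S$, unless we say otherwise. We write $\N$ for
the absolute norm, $\mu_K$ and $\phi_K$ for the functions of M\"obius and
Euler, and $\omega_K$ for the number of prime divisors. The indicator of a
condition is $\one[\,\cdot\,]$. Implied constants may depend on $K$, $S$, $H$
and on $\eps\in(0,1/3]$, whose value may change from line to line.

\section{A summation formula}\label{sec:formula}

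For $f\in\Sch(K_v^2)$, $k\in K_v^\times$ and $n\in K_v$, we define
\begin{align*}
  \ft f(h,k)&:=\int_{K_v^2}f(x,y)\psi_v(hx+ky)\dd x\dd y,\\
  \Ai f(k,n)&:=\int_{K_v}\ft f(h,k)\,\psi_v\!\left(\frac{4(3nh-h^3)}{27k^2}\right)\dd h.
\end{align*}
The first formula applies also for $k=0$. For a tensor product of local
functions, both transforms are defined factor by factor.

\begin{lemma}\label{lem:formula}
  Let $\Phi=\bigotimes_v\Phi_v\in\Sch(\Ad^2)$. Then
  \begin{equation*}
    \sum_{P\in K^2}\Phi(P)=\int_{\Ad^2}\Phi(P)\dd P+E_0(\Phi)+E_1(\Phi),
  \end{equation*}
  where
  \begin{equation*}
    E_0(\Phi):=\sum_{h\in K^\times}\ft\Phi(h,0),\qquad
    E_1(\Phi):=\sum_{k\in K^\times}\sum_{n\in K}\Ai\Phi(k,n).
  \end{equation*}
\end{lemma}

\begin{proof}
  By Poisson summation, the left-hand side is $\sum_{h,k\in K}\ft\Phi(h,k)$. The
  terms with $k=0$ give the integral and $E_0(\Phi)$. Fix $k\ne0$. The function
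  $h\mapsto\ft\Phi(h,k)\psi(-4h^3/(27k^2))$ lies in $\Sch(\Ad)$, and it agrees
  with $\ft\Phi(h,k)$ for $h\in K$. We apply Poisson summation to it and write
  the dual variable as $4n/(9k^2)$.
\end{proof}

The next two lemmas reduce upper bounds for $E_0$ and $E_1$ to local questions.

\begin{lemma}\label{lem:ball}
  Let $L$ be a number field of degree $d$. For each place $v$ of $L$, let
  $r_v>0$, with $r_v=1$ for almost all $v$. The number of $\alpha\in L^\times$
  with $|\alpha|_v\le r_v$ for all $v$ is $O(\prod_vr_v)$, where the implied
  constant depends only on $d$.
\end{lemma}

\begin{proof}
  Let $r:=\prod_vr_v$. If $r<1$, there is no such $\alpha$, by the product
  formula. Otherwise, fix an archimedean place $v_0$. Cover the ball
  $|\alpha|_{v_0}\le r_{v_0}$ by $O(4^dr)$ sets in which all differences have
  absolute value less than $r_{v_0}/(4^dr)$. By the product formula, each set
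  contains at most one of our $\alpha$.
\end{proof}

For functions $g$ on $K_v^\times$ and on $K_v^\times\times K_v$, respectively, let
\begin{equation*}
  [g]:=\sum_{a\in\ZZ}q^{2a}\sup_{q^{a-1}<|h|\le q^a}|g(h)|,\qquad
  [g]_\eps:=\sum_{a\in\ZZ}\sum_{b\ge0}q^{\eps a+b}
  \sup_{\substack{q^{a-1}<|k|\le q^a\\q^{b-1}<\max\{1,|n|\}\le q^b}}|g(k,n)|.
\end{equation*}

\begin{lemma}\label{lem:global}
  For each $v$, let $g_v$ be a function of the first (resp.\ second) kind, equal
  to $1$ on $\OO_v^\times$ (resp.\ $\OO_v^\times\times\OO_v$) for almost all $v$.
  Then
  \begin{equation*}
    \sum_{h\in K^\times}\prod_v|g_v(h)|\ll\prod_v[g_v],\quad\text{resp.}\quad
    \sum_{k\in K^\times}\sum_{n\in K}\prod_v|g_v(k,n)|\ll\prod_v[g_v]_\eps.
  \end{equation*}
\end{lemma}

\begin{proof}
  Sort the pairs $(k,n)$ by the indices $(a_v,b_v)_v$ in the definition of
  $[g_v]_\eps$. If a family of indices occurs, then $\prod_vq_v^{a_v}\asymp1$ by
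  the product formula. By Lemma~\ref{lem:ball}, it occurs for $O(1)$ values of
  $k$ and $O(\prod_vq_v^{b_v})$ values of $n$. This gives the second bound, and
  the first is proved in the same way.
\end{proof}

With $M(f):=[\ft f(\cdot,0)]$ and $M_\eps(f):=[\Ai f]_\eps$, we obtain
\begin{equation}\label{eq:E_bounds}
  E_0(\Phi)\ll\prod_vM(\Phi_v),\qquad E_1(\Phi)\ll\prod_vM_\eps(\Phi_v).
\end{equation}

\section{Local integrals}\label{sec:local}

\subsection{The finite places}
Let $v$ be finite. For integers $e\ge0$ and $j$ with $2j\le e<6j$, we consider
the functions
\begin{gather*}
  \chi_e:=\one[H_v^0=q^e],\qquad \beta_e:=\one[\,|x|^3\le q^e,\ |y|^2\le q^e],\\
  \tau_{e,j}:=\one[\,|x|=q^{2j},\ |y^2-x^3|\le q^e]
\end{gather*}
on $K_v^2$. If $|y^2-x^3|<|x|^3$, then $|x|^3=|y|^2$, so $|x|$ is an even power
of $q$. Therefore,
\begin{equation}\label{eq:level}
  \chi_0+\dots+\chi_e=\beta_e+\sum_{e/6<j\le e/2}\tau_{e,j}.
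\end{equation}
In particular, $\chi_0=\beta_0$, $\chi_1=0$ and
$\chi_2=\beta_2-\beta_0+\tau_{2,1}$.

\begin{lemma}\label{lem:volume}
  Let $Z_v(s):=\vol(\OO_v)^{-2}\int_{K_v^2}H_v^0(P)^{-s}\dd P$ and
  $(m_1,\dots,m_8):=(2,2,3,3,4,4,5,6)$. Then $Z_v(1)=1+8q^{-1}+q^{-2}$, and
  \begin{equation*}
    Z_v(s)=1+\sum_{i=1}^8q^{-1-m_i(s-1)}+O(q^{-3/2})\qquad\text{for }\Re s\ge23/24.
  \end{equation*}
\end{lemma}

\begin{proof}
  Normalize $\vol(\OO_v)=1$. In every characteristic, the curve $y^2=x^3$ has
  $q-1$ nonzero points over the residue field, and all of them are smooth. After
  scaling, Hensel's lemma gives $\int\tau_{e,j}=(1-q^{-1})q^{e-j}$. Hence, the
  integral of \eqref{eq:level} is
  \begin{equation*}
    V_e=q^{\lfloor e/3\rfloor+\lfloor e/2\rfloor}+(1-q^{-1})\sum_{e/6<j\le e/2}q^{e-j}.
  \end{equation*}
  In $Z_v(1)=(1-q^{-1})\sum_eV_eq^{-e}$, the first summands of the $V_e$
  contribute $1+4q^{-1}+q^{-2}$, and the others contribute
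  $(1-q^{-1})^2\sum_j4jq^{-j}=4q^{-1}$. For $2\le e\le6$, we have
  $V_e-V_{e-1}=|\{i\mid m_i=e\}|\,q^{e-1}+O(q^{e-2})$. For $e\ge7$, we have
  $V_e\ll\min\{q^{e-2},q^{5e/6}\}$. This gives the second claim.
\end{proof}

For the rest of this subsection, let $v\notin S$. We use the following remark
several times.
\begin{equation}\label{eq:support}
  \parbox{0.85\textwidth}{If $|k|\le1$, and $\ft f(\cdot,k)$ is supported in
    $\OO_v$ and periodic modulo $k^2\OO_v$, then $\Ai f(k,n)=0$ for $|n|>1$.}
\end{equation}
Indeed, $\psi(-4h^3/(27k^2))$ is periodic modulo $k^2\OO_v$ on $\OO_v$.

\begin{lemma}\label{lem:airy}
  The function $I_v:=\Ai\chi_0$ vanishes unless $|k|\le1$ and $|n|\le1$. It equals
  $1$ if $|k|=1$ and $|n|\le1$. If $|k|=q^{-a}$ with $a\ge1$, then
  \begin{enumerate}
  \item $|I_v(k,n)|\le2q^{-\lceil a/2\rceil}$;
  \item $I_v(k,n)=|k|\sum_{\nu\in\OO_v,\,\nu^2=n}\psi(8n\nu/(27k^2))$ for $|n|=1$;
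  \item $|I_v(k,0)|\le2|k|^{2/3}$, and $I_v(k,0)=|k|$ for $a=1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first assertions follow from $\ft{\chi_0}=\chi_0$ and \eqref{eq:support}.
  Replacing $h$ by $h+kt$ with $t\in\OO_v$ multiplies the integrand by
  $\psi(4(n-h^2)t/(9k))$. Averaging over $t$ restricts the integral to
  $h^2\equiv n\bmod k$. If $h_0$ is one solution, then all solutions lie in
  $\pm h_0+\p^{\lceil a/2\rceil}$, which proves (1). If $n$ is a unit, the
  solutions form the classes $\nu+k\OO_v$, and the integrand is constant on each
  of them. This proves (2).

  For (3), let $\gamma_3(c):=\int_{\OO_v}\psi(ch^3)\dd h$. This is $1$ for
  $|c|\le1$, and $|\gamma_3(c)|\le2q^{-1/2}$ for $|c|=q$ by the evaluation of
  Gau\ss{} sums. For $|c|\ge q^2$, the units contribute $0$, so
  $\gamma_3(c)=q^{-1}\gamma_3(c\varpi^3)$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:good}
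  We have $M(\chi_0)=1+O(q^{-2})$ and $M_\eps(\chi_0)=1+O(q^{-1-\eps})$. For
  $e\ge1$,
  \begin{equation*}
    M(\chi_e)\ll eq^{e/2},\qquad M_\eps(\chi_e)\ll eq^{(1/2+\eps)e}.
  \end{equation*}
\end{lemma}

\begin{proof}
  The claims for $\chi_0$ follow from $\ft{\chi_0}=\chi_0$ and
  Lemma~\ref{lem:airy}. By \eqref{eq:level}, it remains to consider $\beta_e$ and
  $\tau:=\tau_{e,j}$.

  The function $\ft{\beta_e}$ equals $q^{\lfloor e/3\rfloor+\lfloor e/2\rfloor}$
  if $|h|\le q^{-\lfloor e/3\rfloor}$ and $|k|\le q^{-\lfloor e/2\rfloor}$, and it
  vanishes elsewhere. Thus $M(\beta_e)\ll q^{e/2}$, and \eqref{eq:support} gives
  $|\Ai\beta_e|\le q^{e/2}\one[\,|k|\le1,\ |n|\le1]$.

  On the support of $\tau$, the quotient $x^3/y^2$ has a unique square root
  $s\equiv1\bmod\p$, and $u:=sy/x$ satisfies $u^2=x$ and $u^3=sy$. Hence,
  $(u,z)\mapsto(u^2,u^3+z)$ maps $\{|u|=q^j,\ |z|\le q^{e-3j}\}$ bijectively onto
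  this support, with Jacobian $q^j$. It follows that
  \begin{equation*}
    \ft\tau(h,k)=q^{e-j}\one[\,|k|\le q^{3j-e}]\int_{\OO_v^\times}\psi(at^2+bt^3)\dd t,
    \qquad a:=h\varpi^{-2j},\quad b:=k\varpi^{-3j}.
  \end{equation*}
  Suppose that $\max\{|a|,|b|\}=q^m$ with $m\ge2$. A class modulo $\p$ on which
  $|2a+3bt|=q^m$ contributes $0$, as we see by translating $t$ by $\p^{m-1}$. So
  the integral vanishes unless $|a|=|b|$, and in that case only the class of
  $t_0:=-2a/(3b)$ contributes. At $t_0+t$, the phase is
  $4a^3/(27b^2)-at^2(1-bt/a)$. The map $t\mapsto t(1-bt/a)^{1/2}$ is a
  measure-preserving bijection of $\p$. For $q^{2-3j}\le|k|\le q^{3j-e}$, we
  therefore have
  \begin{equation}\label{eq:tube}
    \ft\tau(h,k)=q^{e-j}\,\psi\!\left(\frac{4h^3}{27k^2}\right)\gamma_2(a)\,
    \one[\,|h|=q^j|k|\,],\qquad \gamma_2(a):=\int_\p\psi(-at^2)\dd t.
  \end{equation}
  The Gau\ss{} integral $\gamma_2(a)$ has modulus $|a|^{-1/2}$ and depends only on
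  the coset $a(1+\p)$. It equals $|a|^{-1/2}$ if $|a|$ is an even power of $q$.
  In this range of $k$, we get
  \begin{equation}\label{eq:tube_large}
    |\Ai\tau(k,n)|\le q^{e-3j/2}|k|^{1/2}\le q^{e/2},
  \end{equation}
  and $\Ai\tau(k,n)=0$ unless $|n|\le q^{1-j}|k|$. The last condition forces
  $|n|\le1$, except when $e=2j$, $|k|=q^j$ and $|n|=q$. In that case, $|a|=q^{4j}$,
  so $\gamma_2(a)$ is constant and $\Ai\tau(k,n)=-q^{e/2-1}$.

  Now let $|k|\le q^{1-3j}$. Then $\ft\tau(\cdot,k)$ is supported in
  $|h|\le q^{1-2j}$ and periodic modulo $\p^{2j}$, so \eqref{eq:support} applies.
  Moreover, $|\int\tau(x,y)\psi(ky)\dd y|\le2q^{e-3j}\one[\,|x|=q^{2j}]$. The
  Cauchy--Schwarz inequality and Plancherel's formula in $h$ give
  \begin{equation}\label{eq:tube_small}
    |\Ai\tau(k,n)|\le2q^{e-3j+1/2}\,\one[\,|n|\le1]\le2q^{e/2}\,\one[\,|n|\le1],
  \end{equation}
  since $e\le6j-1$. As $3j-e\le e/2$, we conclude that
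  $M_\eps(\tau)\ll q^{(1/2+\eps)e}$. Finally, the trivial bound for
  $\ft\tau(h,0)$ on its support gives
  \begin{equation}\label{eq:tube_zero}
    M(\tau)\ll q^{e-j}q^{2-4j}\le q^{e-3j}\le q^{e/2}.\qedhere
  \end{equation}
\end{proof}

After division by $q^e$, these bounds are summable over $v$ and $e\ge3$ for
small $\eps$. They are not summable for $e=2$, so we look at $\chi_2$ more
closely.

\begin{lemma}\label{lem:critical}
  We have $M(\chi_2-q\chi_0)\ll1$. Moreover,
  $\chi_2=\chi^\sharp+\chi^\flat+\chi^\natural$ in $\Sch(K_v^2)$, where
  \begin{enumerate}
  \item $\Ai\chi^\sharp(k,n)=q\,\one[\,|k|=q,\ |n|\le1]$, so that
    $M_\eps(\chi^\sharp)=q^{1+\eps}$;
  \item $|\chi^\flat|\le2\chi_0$, $\ft{\chi^\flat}(\cdot,0)=0$ and
    $M_\eps(\chi^\flat)\ll q^{1+\eps}$;
  \item $M_\eps(\chi^\natural)\ll q^{1/2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim follows from $\ft{\beta_2}(h,0)=q\ft{\beta_0}(h,0)$ and
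  \eqref{eq:tube_zero}. Define $\chi^\sharp$ and $\chi^\flat$ by
  \begin{align*}
    \ft{\chi^\sharp}(h,k)&:=q^{-1}\psi(4h^3/(27k^2))\,\one[\,|k|=q,\ |h|\le q^2],\\
    \ft{\chi^\flat}(h,k)&:=-q^{-1}\psi(4h^3/(27k^2))\,\one[\,|k|=q,\ |h|\le q].
  \end{align*}
  Then (1) is clear, and $\Ai\chi^\flat=-\one[\,|k|=q,\ |n|\le q]$. Since
  $\ft{\chi^\flat}$ is periodic modulo $\OO_v^2$, the support of $\chi^\flat$ lies
  in $\OO_v^2$. There, Fourier inversion and the substitution $h=-3kr/2$ give
  \begin{equation*}
    \chi^\flat(x,y)=-\int_{\OO_v}\int_{|k|=q}\psi\bigl(-k(r^3-3xr+2y)/2\bigr)\dd k\dd r.
  \end{equation*}
  This is $1$ minus the number of roots of $r^3-3xr+2y$ modulo $\p$, which proves
  (2).

  By \eqref{eq:tube}, the remainder $\chi^\natural$ has Fourier transform
  $\ft{\chi_2}\cdot\one[\,|k|\le1]$. For $|k|\le1$, the functions $\Ai\beta_0$,
  $\Ai\beta_2=q\one[\,|k|<1]I_v$ and $\Ai\tau_{2,1}$ are supported in $|n|\le1$.
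  They are $O(q^{1/2})$ by Lemma~\ref{lem:airy}(1), \eqref{eq:tube_large} and
  \eqref{eq:tube_small}. This proves (3).
\end{proof}

For $W=\bigotimes_{v\in S}W_v\in\Sch(K_S^2)$, put
$\Phi_\fa:=W\otimes\bigotimes_{v\notin S}\chi_{v(\fa)}$. By
Lemma~\ref{lem:formula}, \eqref{eq:E_bounds} and Lemma~\ref{lem:good},
\begin{equation}\label{eq:E_pointwise}
  E(W,\fa)=E_0(\Phi_\fa)+E_1(\Phi_\fa)
  \ll\Bigl(\prod_{v\in S}M(W_v)+\prod_{v\in S}M_\eps(W_v)\Bigr)\N\fa^{1/2+2\eps}.
\end{equation}

\subsection{Majorants at the places in $S$}
At these places, we need only an upper bound for the number of points of large
local height. The next lemma is a smooth version of Lemma~\ref{lem:good}.

\begin{lemma}\label{lem:majorant}
  Let $v\in S$ and $T\ge1$. There is $f\in\Sch(K_v^2)$ with
  $f\ge\one[H_v^0\le T]$ and
  \begin{equation*}
    \int f\ll T^{5/6},\qquad M(f)+M_\eps(f)\ll T^{1/2+\eps}.
  \end{equation*}
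\end{lemma}

\begin{proof}
  For archimedean $v$, a family in $\Sch(K_v)$ is \emph{bounded} if each Schwartz
  seminorm is bounded on it. For finite $v$, it is bounded if its members are
  uniformly bounded, uniformly locally constant and supported in one compact set.
  The Fourier transform preserves boundedness. If $g$ lies in a bounded family and
  $0<|b|\ll1$, then
  \begin{equation}\label{eq:cubic_decay}
    \int g(a)\Psi(a)\dd a\ll(1+|n|)^{-2},\qquad\text{where }
    \Psi(a):=\psi\!\left(\frac{4(3na-a^3)}{27b^2}\right).
  \end{equation}
  For finite $v$, this holds because $g(a)\psi(-4a^3/(27b^2))$ is invariant under
  translations of size at most a small multiple of $|b|^2$. For archimedean $v$,
  we integrate by parts repeatedly, using
  \begin{equation}\label{eq:parts}
    (n-a^2)\Psi=c_vb^2\,\partial\Psi/\partial a
  \end{equation}
  with a constant $c_v$. At a complex place, $\partial/\partial a$ is the
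  holomorphic derivative.

  Fix $t\in K_v$ with $|t|>1$, and fix $\varphi\in C_c^\infty(K_v^\times)$ with
  $\varphi\ge\one[1\le|u|\le|t|]$. Fix a nonnegative $\vartheta\in\Sch(K_v)$ that
  is at least $1$ on a sufficiently large ball, and such that $\ft\vartheta$ has
  compact support. Choose $\xi\in K_v$ with $|\xi|^6\asymp T$. Let $r$ run over
  the powers of $t$ with $T^{1/6}\ll|r|\le T^{1/2}$, write $\theta:=\xi^6/r^3$,
  and put
  \begin{equation*}
    f:=\vartheta(x/\xi^2)\vartheta(y/\xi^3)+\sum_rf_r,\qquad
    f_r(x,y):=\sum_{u^2=x}\varphi(u/r)\,\vartheta\bigl((y-u^3)/\theta\bigr).
  \end{equation*}
  Let $H_v^0(x,y)\le T$, and let $C$ be a large constant. If $|x|^3\le CT$, the
  first summand is at least $1$. Otherwise, $x^3/y^2$ has a square root $s$ with
  $|s-1|\ll T/|x|^3$. Then $u:=sy/x$ satisfies $u^2=x$ and $|y-u^3|\ll T/|u|^3$, so
  that $f_r(x,y)\ge1$ for some $r$. Hence, $f$ is a majorant.

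  With $b:=kr^3$ and $\Gamma(a,b):=\int|u|\varphi(u)\psi(au^2+bu^3)\dd u$, we have
  \begin{align*}
    \ft{f_r}(h,k)&=|2\theta r^2|\,\ft\vartheta(k\theta)\,\Gamma(hr^2,b),\\
    \Ai f_r(k,n)&=|2\theta|\,\ft\vartheta(k\theta)\int\Gamma(a,b)\,
    \psi\!\left(\frac{4(3nr^4a-a^3)}{27b^2}\right)\dd a.
  \end{align*}
  In particular, $\int f_r\ll T/|r|$, and $\Ai f_r$ is supported in
  $|k|\ll|\theta|^{-1}\ll T^{1/2}$. We claim that
  \begin{equation}\label{eq:majorant_claim}
    M(f_r)\ll T^{1/2},\qquad \Ai f_r(k,n)\ll T^{1/2}(1+|n|)^{-2}.
  \end{equation}

  For $|b|\ll1$, the functions $\Gamma(\cdot,b)$ form a bounded family, being the
  Fourier transforms of $x\mapsto|2|^{-1}\sum_{u^2=x}\varphi(u)\psi(bu^3)$. Since
  $|\theta|\ll T^{1/2}$ and $|r|\gg1$, this gives the bound for $M(f_r)$. By
  \eqref{eq:cubic_decay}, it also gives the bound for $\Ai f_r$ in this range. The
  first summand of $f$ is treated in the same way, with $r=\xi$ and with
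  $\ft\vartheta(a)$ in place of $|2|\Gamma(a,b)$. Only $|b|\ll1$ occurs for it.

  For $|b|\ge1$, the substitution $a=-3bs/2$ gives
  \begin{gather*}
    \Ai f_r(k,n)=|3\theta|\,|b|^{1/2}\,\ft\vartheta(k\theta)\,
    \ft{g_b}\!\left(-\frac{2nr^4}{3b}\right),\\
    g_b(s):=|b|^{1/2}\int|u|\varphi(u)\,\psi\bigl(b(u-s)^2(u+s/2)\bigr)\dd u.
  \end{gather*}
  On the support of $\ft\vartheta(k\theta)$, we have $|b|\ll|r|^6/T\ll|r|^4$ and
  $|\theta||b|^{1/2}\ll T^{1/2}$. So \eqref{eq:majorant_claim} follows once we know
  that the $g_b$ with $|b|\ge1$ form a bounded family.

  This is a case of stationary phase. The derivative of the phase with respect to
  $u$ is $3bu(u-s)$. Let $\Omega\subset K_v^\times$ be a compact neighborhood of
  the support of $\varphi$. For $s\notin\Omega$, the derivative has size
  $\asymp|b|(1+|s|)$. If $v$ is archimedean, integration by parts then bounds
  $g_b(s)$ and its derivatives by any negative power of $|b|(1+|s|)$. If $v$ is
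  finite, $g_b(s)$ vanishes as soon as $|b|(1+|s|)$ is large.

  For $s$ near $\Omega$, put $u=s(1+z)$, so that the phase becomes
  $bs^3z^2(z+3/2)$. Use a smooth cutoff to separate a small neighborhood of $z=0$.
  The rest of the integral is negligible for the reason just given. Near $0$, we
  take $z(1+2z/3)^{1/2}$ as the new variable. This leaves
  \begin{equation*}
    |b|^{1/2}\int\varphi_1(s,z)\,\psi\!\left(\frac{3bs^3z^2}2\right)\dd z
    =\frac{\gamma}{|3s^3|^{1/2}}\int\ft{\varphi_1}(s,\zeta)\,
    \psi\!\left(-\frac{\zeta^2}{6bs^3}\right)\dd\zeta.
  \end{equation*}
  Here $\varphi_1$ is smooth, compactly supported and independent of $b$, and its
  Fourier transform is taken in $z$. The identity is Weil's formula for the
  Fourier transform of a character of the second degree \cite{Wei64}. The index
  $\gamma$ has modulus $1$ and depends only on the square class of $bs^3$. The
  right-hand side is smooth in $s$, uniformly for $|b|\ge1$. This proves
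  \eqref{eq:majorant_claim}, and the lemma follows by summing over the
  $O(\log2T)$ values of $r$.
\end{proof}

\begin{prop}\label{prop:upper}
  Let $T_v\ge1$ for $v\in S$, let $T:=\prod_{v\in S}T_v$, and let $Y>0$. The set
  \begin{equation*}
    \{P\in\Ad^2\mid \N\fa(P)\le Y,\ H_v^0(P)\le T_v\text{ for all }v\in S\}
  \end{equation*}
  has volume $O(T^{5/6}Y^{1+\eps})$ and contains $O(T^{5/6}Y^{1+\eps})$ points of
  $K^2$.
\end{prop}

\begin{proof}
  Let $W$ be the product of the majorants from Lemma~\ref{lem:majorant}. Since
  $\prod_{v\notin S}Z_v(1+\eps)$ converges, we have
  $\sum_{\N\fa\le Y}\int\Phi_\fa\ll T^{5/6}Y^{1+\eps}$. Only the $O(Y^{1/2})$
  squarefull $\fa$ contribute, and each of them has
  $E(W,\fa)\ll T^{5/6}Y^{1/2+\eps}$ by \eqref{eq:E_pointwise}.
\end{proof}

\subsection{Moderate weights}
We must control the dependence on the weights, but polynomial control is
enough. Let $R\ge2$ be a parameter, and write $\alpha\pl\beta$ for
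$\alpha\ll R^{O(1)}\beta$.

For finite $v$ and $f\in\Sch(K_v^m)$, let $c(f)$ be the least $c\ge q_v$ such
that $|f|\le c$, the support of $f$ lies in the ball of radius $c$, and $f$ is
invariant under translations of size at most $1/c$. Let $\Sigma\supseteq S$ be
a finite set of places, which may vary with $R$. A function
$F=F_\infty\otimes\bigotimes_{v\in\Sigma,\,v\nmid\infty}F_v$ on $K_\Sigma^m$ is
\emph{moderate} if
\begin{itemize}
\item $\prod_vc(F_v)\pl1$;
\item $F_\infty$ is smooth and supported in a ball of radius $\pl1$ around $0$;
\item $F_\infty$ and each of its partial derivatives are $\pl1$, with constants
  that may depend on the order of the derivative.
\end{itemize}
For $m=2$, we also require $F_\infty$ to be a product over the archimedean
places. The first condition implies that $C^{|\Sigma|}\pl1$ for each constant
$C$. We note that $c(\chi_e)\le q^{O(e+1)}$, and that
$c(\chi^\sharp),c(\chi^\flat),c(\chi^\natural)\le q^{O(1)}$.

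A moderate function $F$ on $K_\Sigma$ is \emph{annular} if there are integers
$a_v$ with $\prod_{v\in\Sigma}q_v^{|a_v|}\pl1$ such that, on the support of $F$,
we have $|k|_v=q_v^{a_v}$ for finite $v$ and $|k|_v\asymp q_v^{a_v}$ for
archimedean $v$. Then $t\mapsto F(1/t)$, extended by zero, is annular as well.
A smooth function $w$ on $\RR_{>0}$ is \emph{moderate} if it is supported in
$[R^{-O(1)},R^{O(1)}]$ and $w^{(i)}\pl_i1$ for all $i\ge0$.

From now on, implied constants and exponents may depend on those in these
definitions. They do not depend in any other way on $R$, $\Sigma$ or the
weights.

\begin{lemma}\label{lem:moderate}
  Let $W$ be moderate on $K_\Sigma^2$, and put
  $\Lambda_v(k,n):=\max\{|k|_v,|k|_v^{-1}\}\max\{1,|n|_v\}$. Then
  \begin{equation*}
    \prod_{v\in\Sigma}M(W_v)\pl1,\qquad
    \prod_{v\in\Sigma}[\Lambda_v^{1/16}\Ai W_v]_\eps\pl1.
  \end{equation*}
\end{lemma}

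\begin{proof}
  The first bound follows from the decay of $\ft{W_v}$. For the second, it
  suffices to find $C_v$ with $\prod_vC_v\pl1$ and
  \begin{equation}\label{eq:moderate}
    |\Ai W_v(k,n)|\le C_v\min\{|k|^{1/8},|k|^{-2}\}\max\{1,|n|\}^{-2}.
  \end{equation}
  We use that $\{h\mid|h^2-n|\le\kappa\}$ has measure $O(\kappa^{1/2})$. Indeed, if
  this set contains $h_0$, then $|h-h_0||h+h_0|\ll\kappa$ on all of it.

  Let $v$ be finite, and let $c$ be a sufficiently large fixed power of $c(W_v)$.
  Then $\ft{W_v}$ is bounded by $c$ and supported in $|k|\le c$. On this support,
  translations of $h$ of size at most $|k|^2/c^3$ preserve both $\ft{W_v}(h,k)$ and
  $\psi(-4h^3/(27k^2))$. Hence, $\Ai W_v(k,n)=0$ unless $|n|\ll c^3$. A translation
  by $h'$ with $|h'|\le|k|/c^3$ multiplies the integrand of $\Ai W_v$ by
  $\psi(4(n-h^2)h'/(9k^2))$. Averaging over $h'$ restricts the integral to
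  $|h^2-n|\ll c^3|k|$. So $\Ai W_v\ll c^3|k|^{1/2}$, and \eqref{eq:moderate} holds
  with $C_v\ll c^{O(1)}$.

  Let $v$ be archimedean. By \eqref{eq:parts}, we have
  $\Ai W_v\pl(1+|k|)^{-4}(1+|n|)^{-4}$. Suppose that $|k|\le1$. Using a smooth
  cutoff, we separate the range $|h^2-n|\ll|k|^{1/2}$, which contributes
  $\pl|k|^{1/4}$. On the remaining range, we integrate by parts once, using
  \eqref{eq:parts}. In terms of the Euclidean norm $\|\cdot\|$, this gains
  $\|k\|^2$ and loses at most $\|k\|^{-1}$, so the contribution is
  $\pl\|k\|\le|k|^{1/2}$. The geometric mean of the two bounds for $\Ai W_v$ gives
  \eqref{eq:moderate}.
\end{proof}

Theorem~\ref{thm:error}(1) follows from \eqref{eq:E_pointwise} and
Lemma~\ref{lem:moderate}.

\section{Summations}\label{sec:summations}

We call a function $T(Y)$ \emph{almost linear} if
$T(Y)-\lambda Y\pl Y^{1-\delta}$ for $Y\ge1$. Here $\delta>0$ is a constant,
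while $\lambda$ may depend on $R$ and on all data other than $Y$. A sum of
$\pl1$ almost linear functions is almost linear. The aim of this section is the
following uniform version of Theorem~\ref{thm:error}(2).

\begin{prop}\label{prop:average}
  If $W$ is moderate on $K_S^2$ and $w$ is moderate, then
  $\sum_\fa w(\N\fa/Y)E(W,\fa)$ is almost linear.
\end{prop}

\subsection{Almost linear functions}
The first lemma allows us to truncate sums without computing $\lambda$.

\begin{lemma}\label{lem:truncation}
  Let $A,\delta,\eta>0$ be constants. Suppose that for every $G\ge R$ there is
  $\lambda_G$ such that, for all $Y\ge1$ and all $\eps$,
  \begin{equation*}
    T(Y)-\lambda_GY\ll G^AY^{1-\delta}+R^AG^{-\eta}Y^{1+\eps}.
  \end{equation*}
  Then $T$ is almost linear.
\end{lemma}

\begin{proof}
  Given $Y$, take $G:=RY^{\delta/(2A)}$, and fix
  $\eps\le\min\{\delta/2,\eta\delta/(4A)\}$. For $Y\le Y'\le2Y$, we obtain
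  $T(Y')/Y'-T(Y)/Y\pl Y^{-\eps}$. Summing over dyadic intervals shows that
  $T(Y)/Y$ has a limit $\lambda$, and that $T(Y)/Y-\lambda\pl Y^{-\eps}$.
\end{proof}

We use the lemma as follows. Suppose that the terms of $T(Y)$ in which some
auxiliary object has size greater than $G$ contribute $\pl G^{-\eta}Y^{1+\eps}$,
and that $G^{O(1)}$ choices of the object remain. Then it is enough to treat
each choice separately, with $G$ in the role of $R$. We say that \emph{by
truncation} we may fix the object, of size at most $R$.

\begin{lemma}\label{lem:dirichlet}
  Let $\sum_ma_mm^{-s}=\zeta_K(2s-1)\sum_md_mm^{-s}$, where
  $\sum_m|d_m|m^{-9/10}\pl1$. If $w$ is moderate, then $\sum_ma_mw(m/Y)$ is almost
  linear.
\end{lemma}

\begin{proof}
  There are $\rho_Kt+O(t^{1-1/[K:\QQ]})$ nonzero ideals of $\OO_K$ of norm at most
  $t$. Hence, the coefficients of $\zeta_K(2s-1)$ with index at most $Y$ have sum
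  $\rho_KY/2+O(Y^{1-\delta})$ for all $Y>0$, with some $\delta\in(0,1/10]$. Now
  convolve with $d_m$ and apply partial summation.
\end{proof}

\subsection{The summation over $h$}

\begin{lemma}\label{lem:sum_h}
  Under the assumptions of Proposition~\ref{prop:average}, the sum
  $\sum_\fa w(\N\fa/Y)E_0(\Phi_\fa)$ is almost linear.
\end{lemma}

\begin{proof}
  Put $\chi'_e:=\chi_e-q\chi_{e-2}$, where $\chi_{-1}=\chi_{-2}=0$, and define
  $\Phi'_\fa$ like $\Phi_\fa$, with $\chi'_e$ in place of $\chi_e$. Since
  $\sum_e\chi_eq^{-es}=(1-q^{1-2s})^{-1}\sum_e\chi'_eq^{-es}$, we have
  \begin{equation*}
    \sum_\fa\frac{E_0(\Phi_\fa)}{\N\fa^s}=\zeta_K(2s-1)
    \prod_{v\in S,\,v\nmid\infty}(1-q_v^{1-2s})\sum_\fa\frac{E_0(\Phi'_\fa)}{\N\fa^s}.
  \end{equation*}
  By Lemmas~\ref{lem:good} and~\ref{lem:critical},
  $\sum_eM(\chi'_e)q^{-9e/10}=1+O(q^{-6/5})$. By \eqref{eq:E_bounds} and
  Lemma~\ref{lem:moderate}, we can apply Lemma~\ref{lem:dirichlet}.
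\end{proof}

\subsection{The summation over $k$ for fixed $n$}
In this subsection, $f$ is annular on $K_\Sigma$, the function $w$ is moderate,
and all ideals are coprime to $\Sigma$. For $k\in K^\times$, we write
$k\OO_\Sigma=\fk\fl^{-1}\OO_\Sigma$ with coprime ideals $\fk$ and $\fl$, so that
$\N\fk=|k|_\Sigma\N\fl$. We put
\begin{equation*}
  f_Y(k):=f(k)\,\mu_K(\fl)^2\,w(\N\fl^2/Y).
\end{equation*}
If $f_Y(k)\ne0$, then $\N\fk\pl Y^{1/2}$. By Lemma~\ref{lem:ball} applied to
$1/k$, each $\fk$ arises from $\pl\N\fk$ elements $k$ in the support of $f$.

\begin{lemma}\label{lem:untwisted}
  The sum $\sum_{k\in K^\times}f_Y(k)$ is almost linear.
\end{lemma}

\begin{proof}
  For every $\fd$, Poisson summation gives
  \begin{equation*}
    \sum_{k\in\fd^{-1}\OO_\Sigma}f(k)-\ft f(0)\N\fd
    =\N\fd\sum_{0\ne b\in\fd\OO_\Sigma}\ft f(b)\pl1,
  \end{equation*}
  by the decay of $\ft f$ and Lemma~\ref{lem:ball}. By M\"obius inversion, the sum
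  of $f(k)$ over all $k$ with denominator $\fl$ differs from
  $\ft f(0)\phi_K(\fl)$ by $\pl2^{\omega_K(\fl)}$. These errors contribute
  $\pl Y^{1/2+\eps}$ in total. For the main term, Lemma~\ref{lem:dirichlet} applies
  to $\prod_{v\notin\Sigma}(1+(q_v-1)q_v^{-2s})$, because
  \begin{equation*}
    (1+(q-1)q^{-2s})(1-q^{1-2s})=1-q^{-2s}-(q-1)q^{1-4s}.\qedhere
  \end{equation*}
\end{proof}

Next, let $n\in\OO_\Sigma^\times$ with $\prod_v\max\{1,|n|_v\}\pl1$. Fix $\fk$, and
suppose that for each $v\mid\fk$ we are given $\nu_v\in\OO_v$ with $\nu_v^2=n$.
If $n$ is not a square in $K$, put $Z:=\N\fk^{1/2}$. If $n=\nu^2$ with $\nu\in K$,
write $\fk=\fk_+\fk_-$, where $\nu_v=\pm\nu$ for $v\mid\fk_\pm$, and put
$Z:=\min\{\N\fk_+,\N\fk_-\}$.

\begin{lemma}\label{lem:weyl}
  If $k$ runs over the elements of $K^\times$ with numerator $\fk$, then
  \begin{equation*}
    \sum_kf_Y(k)\prod_{v\mid\fk}\psi_v\!\left(\frac{8n\nu_v}{27k^2}\right)
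    \pl2^{\omega_K(\fk)}\N\fk\,Z^{-1/6}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $t:=1/k$ and $\gamma:=16n/27$. The function
  $F(t):=f(1/t)w(\N\fk^2|t|_\Sigma^2/Y)$ is annular, uniformly in $\fk$ and $Y$. We
  remove the conditions that $\fl$ is squarefree and coprime to $\fk$ by M\"obius
  inversion. Then our sum becomes
  \begin{equation*}
    \sum_{\fd\mid\fk}\ \sum_{\fe+\fk=\OO_K}\mu_K(\fd)\mu_K(\fe)D(\fd\fe^2),\qquad
    D(\fm):=\sum_{t\in\fm\fk^{-1}\OO_\Sigma}F(t)\prod_{v\mid\fk}\psi_v(\gamma\nu_vt^2/2).
  \end{equation*}
  Since $F(0)=0$, Lemma~\ref{lem:ball} gives $D(\fm)\pl\N\fk/\N\fm$. We claim that
  also
  \begin{equation}\label{eq:weyl}
    D(\fm)\pl\N\fm^{1/2}\N\fk/Z.
  \end{equation}
  Together, these bounds give $D(\fm)\pl\N\fm^{-3/4}\N\fk\,Z^{-1/6}$, which implies
  the lemma.

  To prove \eqref{eq:weyl}, we use Weyl differencing. Put
  $F_a(t):=F(t+a)\overline{F(t)}$, and put $\nu_v:=0$ for $v\nmid\fk$. Expanding
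  the square and applying Poisson summation in $t$, we get
  \begin{equation*}
    |D(\fm)|^2\le\frac{\N\fk}{\N\fm}\sum_{(a,b)}|\ft{F_a}(b)|.
  \end{equation*}
  The sum runs over all $(a,b)\in K^2$ with $a\in\fm\fk^{-1}\OO_v$ and
  $b+\gamma\nu_va\in\fk\fm^{-1}\OO_v$ for every $v\notin\Sigma$. The functions
  $F_a$ are uniformly moderate. In a nonzero term, $a$ is bounded at all places of
  $\Sigma$, and $b$ is bounded at the finite ones, by numbers whose product is
  $\pl1$. Moreover, $\ft{F_a}(b)$ decays rapidly in
  $\|b\|:=\max_{v\mid\infty}|b|_v$. It is therefore enough to show that, for
  $r\ge1$, there are $\pl r^{O(1)}\N\fm^2\N\fk/Z^2$ nonzero terms with $\|b\|\le r$.

  The pair $(a,b)$ is determined by $\alpha:=b+\gamma a\sqrt n$ in the algebra
  $L:=K[\sqrt n\,]$ of dimension two over $K$. At the places outside $\Sigma$ not
  dividing $\fk$, the ideal $\alpha\fm$ is integral. Each $v\mid\fk$ splits in $L$.
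  The image of $\alpha$ under $\sqrt n\mapsto\nu_v$ lies in $\fk\fm^{-1}\OO_v$, and
  its image under $\sqrt n\mapsto-\nu_v$ lies in $\fk^{-1}\fm^{-1}\OO_v$.

  If $L$ is a field, the factors coming from $\fk$ cancel in
  Lemma~\ref{lem:ball}. That lemma is uniform in $L$, so it leaves
  $\pl r^{O(1)}\N\fm^2$ choices for $\alpha$. If $L=K\times K$, we apply it to the
  two components $b\pm\gamma\nu a$. The number of choices is then
  \begin{equation*}
    \pl r^{O(1)}\N\fm^2\left(1+\frac{\N\fk_-}{\N\fk_+}\right)
    \left(1+\frac{\N\fk_+}{\N\fk_-}\right)\ll r^{O(1)}\frac{\N\fm^2\N\fk}{Z^2}.\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}\label{lem:sum_k}
  Let $n\in\OO_\Sigma^\times\cup\{0\}$ with $\prod_v\max\{1,|n|_v\}\pl1$. Then
  \begin{equation*}
    T(Y):=\sum_{k\in K^\times}f_Y(k)\prod_{v\mid\fk}\frac{I_v(k,n)}{|k|_v}
  \end{equation*}
  is almost linear.
\end{lemma}

\begin{proof}
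  Suppose first that $n\ne0$, and expand the product using
  Lemma~\ref{lem:airy}(2). If $n$ is not a square, Lemma~\ref{lem:weyl} gives
  \begin{equation*}
    T(Y)\pl\sum_{\N\fk\pl Y^{1/2}}4^{\omega_K(\fk)}\N\fk^{11/12}\pl Y^{23/24+\eps}.
  \end{equation*}

  If $n=\nu^2\neq 0$ and $\theta:=8\nu^3/27$, then
  \begin{equation*}
    T(Y)=\sum_kf_Y(k)\sum_{\fk=\fk_+\fk_-}\ \prod_{v\mid\fk_+}\psi_v(\theta/k^2)
    \prod_{v\mid\fk_-}\psi_v(-\theta/k^2),
  \end{equation*}
  where $\fk_+$ and $\fk_-$ are coprime. By Lemma~\ref{lem:weyl}, the terms in
  which both $\N\fk_\pm$ exceed $G$ contribute $\pl G^{-1/6}Y^{1+\eps}$. The terms
  in which both are at most $G$ contribute $O(G^{O(1)})$, so it does no harm to
  count them twice. By truncation and symmetry, we may fix $\fk_-=\fc$ with
  $\N\fc\le R$ and leave $\fk_+$ free. Now $\psi(\theta/k^2)=1$, and $\theta/k^2$ is
  integral at all $v\notin\Sigma$ with $v\nmid\fk$. Hence, the product of
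  characters equals
  \begin{equation*}
    \psi_\Sigma(-\theta/k^2)\prod_{v\mid\fc}\psi_v(-2\theta/k^2).
  \end{equation*}
  We adjoin the divisors of $\fc$ to $\Sigma$, and we absorb this factor and the
  conditions $v(k)=v(\fc)$ for $v\mid\fc$ into $f$. The new function is annular, so
  Lemma~\ref{lem:untwisted} applies.

  Finally, let $n=0$, and write $I_v(k,0)/|k|_v=1+J_v(k)$. By
  Lemma~\ref{lem:airy}(3), we have $J_v(k)=0$ if $v(k)=1$, and
  $|J_v(k)|\le3|k|_v^{-1/3}$ for all $v\mid\fk$. So the product in $T(Y)$ is
  $\sum_\fc\prod_{v\mid\fc}J_v(k)$, where $\fc$ runs over the squarefull divisors
  of $\fk$ that are coprime to $\fk\fc^{-1}$. The terms with $\N\fc>G$ contribute
  \begin{equation*}
    \pl\sum_{\substack{\fc\text{ squarefull}\\\N\fc>G}}3^{\omega_K(\fc)}\N\fc^{1/3}
    \sum_{\substack{\fc\mid\fk\\\N\fk\pl Y^{1/2}}}\N\fk
    \pl Y\sum_{\substack{\fc\text{ squarefull}\\\N\fc>G}}
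    \frac{3^{\omega_K(\fc)}}{\N\fc^{2/3}}\ll G^{-1/10}Y.
  \end{equation*}
  By truncation, we may fix $\fc$ with $\N\fc\le R$. As before, we absorb
  $\prod_{v\mid\fc}J_v(k)\one[v(k)=v(\fc)]$ into $f$ and apply
  Lemma~\ref{lem:untwisted}.
\end{proof}

\subsection{The remaining summations}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
  By Lemma~\ref{lem:sum_h}, it remains to treat $E_1$. At each $v$ with
  $v(\fa)=2$, we insert the decomposition from Lemma~\ref{lem:critical}. This gives
  \begin{equation*}
    \sum_\fa w(\N\fa/Y)E_1(\Phi_\fa)
    =\sum_{\fl,\fg,\fb}w\bigl(\N(\fl^2\fg^2\fb)/Y\bigr)E_1(\Phi_{\fl,\fg,\fb}).
  \end{equation*}
  Here $\fl,\fg,\fb$ are pairwise coprime, $\fl$ and $\fg$ are squarefree, and
  $\fb$ is squarefull. The factor of $\Phi_{\fl,\fg,\fb}$ at $v\notin S$ is
  $\chi^\sharp$ if $v\mid\fl$, it is $\chi^\flat$ if $v\mid\fg$, it is
  $\chi^\natural$ if $v(\fb)=2$, and it is $\chi_{v(\fb)}$ otherwise.

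  \emph{Large $\fg$.} These terms are estimated before Poisson summation. If
  $\fg\ne\OO_K$, then $\ft{\Phi_{\fl,\fg,\fb}}(\cdot,0)=0$, so
  $E_1(\Phi_{\fl,\fg,\fb})=\sum_{P\in K^2}\Phi_{\fl,\fg,\fb}(P)$ by
  Lemma~\ref{lem:formula}. Fix $\fg$ and $\fa=\fl^2\fg^2\fb$, and sum over $\fl$
  and $\fb$. At each $v\nmid\fg$ with $v(\fa)=2$, this produces the factor
  $\chi^\sharp+\chi^\natural=\chi_2-\chi^\flat$. Its modulus is at most
  $\chi_2+2\chi_0$, and $|\chi^\flat|\le2\chi_0$ at $v\mid\fg$. By
  Proposition~\ref{prop:upper}, the terms with $\N\fg>G$ therefore contribute
  \begin{equation*}
    \pl\sum_{\N\fg>G}\sum_{\fg'}2^{\omega_K(\fg)+\omega_K(\fg')}
    \sum_{\substack{P\in K^2\\\N\fa(P)\pl Y/\N(\fg\fg')^2}}|W(P)|
    \pl G^{-1/2}Y^{1+\eps}.
  \end{equation*}

  \emph{Large $\fb$.} Let $m$ be the multiplicative function on squarefull ideals
  with $m(\p_v^2):=q_v^{1/2}$ and $m(\p_v^e):=q_v^{e/2}$ for $e\ge3$. By
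  \eqref{eq:E_bounds} and Lemmas~\ref{lem:good}, \ref{lem:critical}
  and~\ref{lem:moderate},
  \begin{equation*}
    E_1(\Phi_{\fl,\fg,\fb})\pl Y^\eps\,\N(\fl\fg)\,m(\fb)
  \end{equation*}
  on the support of $w$. The sum of this bound over $\fl$ and $\fg$ is
  $\pl Y^{1+\eps}m(\fb)/\N\fb$. Since $\sum_\fb m(\fb)\N\fb^{-9/10}$ converges, the
  terms with $\N\fg\le G<\N\fb$ contribute $\pl G^{-1/10}Y^{1+\eps}$.

  By truncation, we may thus fix $\fg$ and $\fb$ of norm at most $R$. Let $\Sigma$
  consist of $S$ and the divisors of $\fg\fb$. We absorb the factors at these
  places into $W$, and $\N(\fg^2\fb)$ into $w$. Both remain moderate, and we are
  left with
  \begin{equation}\label{eq:reduced}
    \sum_{\fl}\mu_K(\fl)^2w(\N\fl^2/Y)\sum_{k\in K^\times}\sum_{n\in\OO_\Sigma}\Ai W(k,n)
    \prod_{v\mid\fl}\Ai\chi^\sharp(k,n)\prod_{v\notin\Sigma,\,v\nmid\fl}I_v(k,n),
  \end{equation}
  where $\fl$ is coprime to $\Sigma$.

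  \emph{Fixing $n$.} By Lemmas~\ref{lem:global} and~\ref{lem:moderate}, the
  absolute values of the terms of \eqref{eq:reduced} with
  $\prod_{v\in\Sigma}\Lambda_v(k,n)\gg G$ have sum
  \begin{equation}\label{eq:tail_kn}
    \pl G^{-1/16}\sum_{\N\fl\pl Y^{1/2}}\N\fl^{1+\eps}\pl G^{-1/16}Y^{1+\eps}.
  \end{equation}
  There are $O(G^{O(1)})$ elements $n\in K$ with $\prod_v\max\{1,|n|_v\}\le G$. By
  truncation, we may fix $n\in\OO_\Sigma$ with $\prod_v\max\{1,|n|_v\}\le R$. If
  $n\ne0$, the places $v\notin\Sigma$ with $|n|_v<1$ satisfy $\prod q_v\le R$, by
  the product formula. We fix the part of $\fl$ supported on these places, adjoin
  them to $\Sigma$, and modify $W$ and $w$ as before. After this,
  $n\in\OO_\Sigma^\times\cup\{0\}$.

  \emph{Localizing $k$.} For $v\in\Sigma$, take a partition of unity
  $\sum_{a\in\ZZ}\eta_{v,a}=1$ on $K_v^\times$. For finite $v$, let
  $\eta_{v,a}:=\one[\,|k|_v=q_v^a]$. For archimedean $v$, let
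  $\eta_{v,a}(k):=\eta(2^{-a}|k|_v)$, with a fixed smooth $\eta\geq 0$ supported in
  $[1/2,2]$. There are at most $3^{|\Sigma|}G$ tuples $(a_v)$ with
  $\prod_vq_v^{|a_v|}\le G$. By \eqref{eq:tail_kn} and truncation, we may fix one
  with $\prod_vq_v^{|a_v|}\le R$. The function
  \begin{equation*}
    f(k):=\prod_{v\in\Sigma}\eta_{v,a_v}(k)\frac{\Ai W_v(k,n)}{|k|_v}
  \end{equation*}
  is then annular. For archimedean $v$, this follows by differentiating under the
  integral sign. For finite $v$, the integrand is unchanged when $k$ moves by less
  than a suitable fixed negative power of $c(W_v)q_v^{|a_v|}\max\{1,|n|_v\}$.

  By Lemmas~\ref{lem:airy} and~\ref{lem:critical}(1), a term of
  \eqref{eq:reduced} vanishes unless $\fl$ is the denominator of $k$ outside
  $\Sigma$. In that case, $\Ai\chi^\sharp(k,n)=|k|_v$ for $v\mid\fl$. Dividing
  each term by $\prod_v|k|_v=1$, we see that the remaining sum is the one in
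  Lemma~\ref{lem:sum_k}. It is therefore almost linear.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Write $N(B):=N_{U,H}(B)$ and $H_S:=\prod_{v\in S}H_v$, so that
$H(P)=H_S(P)\N\fa(P)$. We compare $N(B)$ with
\begin{equation*}
  V(B):=\vol\{P\in\Ad^2\mid H(P)\le B\}.
\end{equation*}

\begin{lemma}\label{lem:main_term}
  There are $\delta>0$ and a polynomial $Q_0$ of degree $7$ with leading
  coefficient $c_H$ such that $V(B)=BQ_0(\log B)+O(B^{1-\delta})$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:volume}, the Dirichlet series $Z^S(s):=\prod_{v\notin S}Z_v(s)$
  is the product of $\prod_{i=1}^8\zeta_K(1+m_i(s-1))$ with a function that is
  holomorphic and bounded for $\Re s>23/24$. Its coefficients are nonnegative. In
  this half-plane, it has polynomial growth and a single pole, of order $8$ at
  $s=1$. Under these conditions, the Tauberian theorem
  \cite[Th\'eor\`eme~A.1]{CT01} shows that the sum of the coefficients up to $Y$ is
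  \begin{equation*}
    V^S(Y)=\operatorname*{Res}_{s=1}\frac{Z^S(s)Y^s}s+O(Y^{1-\delta})
  \end{equation*}
  for some $\delta\in(0,1/6)$. This is trivially true for $0<Y<1$ as well. We
  insert it into $V(B)=\int_{K_S^2}V^S(B/H_S(P))\dd P$. By
  Lemma~\ref{lem:majorant}, $\int H_S^{-\sigma}$ converges for $\sigma>5/6$. So we
  obtain a formula of the required shape, with leading coefficient
  \begin{equation*}
    \frac1{7!}\lim_{s\to1}(s-1)^8Z^S(s)\prod_{v\in S}\omega_v.
  \end{equation*}
  This equals $c_H$, because $7!\,m_1\cdots m_8=87091200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We apply Proposition~\ref{prop:upper} to dyadic ranges of the $H_v^0$ with
  $v\in S$. This shows that $N(B),V(B)\ll B^{1+\eps}$ for $B>0$. It also shows, for
  $G\ge2$, that the points with $\max_{v\in S}H_v^0(P)>G$ contribute
  $O(G^{-1/7}B^{1+\eps})$ to both $N(B)$ and $V(B)$.

  For each $v\in S$, take a smooth partition of unity on $K_v^2$ by translates of a
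  nonnegative bump function of radius about $G^{-C}$. Keep the members whose
  support meets $\{H_v^0\le G\}$, and let $W_i$ run over their products over
  $v\in S$. There are $G^{O(1)}$ functions $W_i$, and they are moderate with
  parameter $G$. Let $h_i$ be a value of $H_S$ on the support of $W_i$. If the
  constant $C$ is large, then \eqref{eq:holder} shows that $H_S/h_i$ and $h_i/H_S$
  are at most $1+1/G$ on this support. Choose a moderate $w$ with $0\le w\le1$ that
  is supported in $[1/G,1+1/G]$ and equals $1$ on $[2/G,1]$. Put
  \begin{equation*}
    \Theta_B(P):=\sum_iW_i(P)\,w(h_i\N\fa(P)/B).
  \end{equation*}
  Let $N_G(B)$ be the sum of $\Theta_B$ over $K^2$, and let $V_G(B)$ be its
  integral over $\Ad^2$. By Proposition~\ref{prop:average}, there are constants
  $A,\delta>0$ and a real number $\lambda_G$ such that, for $B\geq1$,
  \begin{equation}\label{eq:smoothed}
    N_G(B)=V_G(B)+\lambda_GB+O(G^AB^{1-\delta}).
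  \end{equation}

  Put $\kappa:=1+3/G$. We have $0\le\Theta_B\le1$, and $\Theta_B(P)=0$ if
  $H(P)>\kappa B$. Moreover, $\Theta_B(P)=1$ if $4B/G\le H(P)\le B/\kappa$ and
  $\max_{v\in S}H_v^0(P)\le G$. Hence,
  \begin{equation}\label{eq:sandwich}
    N(B/\kappa)-O(G^{-1/7}B^{1+\eps})\le N_G(B)\le N(\kappa B),
  \end{equation}
  and the same holds for $V$ and $V_G$. In particular,
  $N_G(B),V_G(B)\ll B^{1+\eps}$. Taking $B=G^{A/\delta}$ in \eqref{eq:smoothed},
  we find that $\lambda_G\ll G^{1/2}$.

  Now let $B\ge3$. We apply \eqref{eq:smoothed} and \eqref{eq:sandwich} at
  $\kappa B$ and at $B/\kappa$. Up to an error
  $O(G^AB^{1-\delta}+G^{-1/7}B^{1+\eps})$, this places $N(B)$ between
  $V(B/\kappa^2)+\lambda_GB/\kappa$ and $V(\kappa^2B)+\lambda_G\kappa B$. By
  Lemma~\ref{lem:main_term} and the bound for $\lambda_G$, we obtain, after
  decreasing $\delta$ if necessary,
  \begin{equation*}
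    N(B)-V(B)-\lambda_GB\ll G^AB^{1-\delta}+G^{-1/7}B^{1+\eps}.
  \end{equation*}
  We may assume that $A\ge1$, and then this holds for $1\le B\le3$ as well.
  Lemma~\ref{lem:truncation} with $R=2$ gives
  $N(B)=V(B)+\lambda B+O(B^{1-\delta'})$ for some $\lambda$ and some $\delta'>0$.
  The theorem follows with $Q:=Q_0+\lambda$. The formula for $H=H^0$ comes from
  Lemma~\ref{lem:volume}.
\end{proof}

Let us compare $c_H$ with the prediction of \cite{Pey95}. The complement of $U$
in $\tX$ consists of its eight negative curves $D_1,\dots,D_8$, namely the line
and the seven curves above the singular point (see \cite{Der14}). Since $U$ is
an affine plane, they form a basis of $\Pic\tX$, on which the Galois group acts
trivially. They generate the effective cone \cite{DJT08}. In a suitable
numbering, the anticanonical section $x_1$ has divisor $\sum_im_iD_i$. Hence,
$\rho=8$ and $\alpha(\tX)=1/(7!\,m_1\cdots m_8)$. The section $x_1$ is dual to
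$\mathrm{d}x\wedge\mathrm{d}y$, so the local Tamagawa measure on $U(K_v)$ is
$H_v^{-1}\dd x\dd y$. Thus, $c_H$ is Peyre's constant.

Finally, let $H$ come from an arbitrary continuous adelic metric on the
anticanonical bundle of $\tX$. Then $H_v/H_v^0$ is continuous, bounded above and
below by positive constants, and equal to $1$ for almost all $v$. At the
remaining places, we approximate it from above and from below by positive smooth
functions that are constant outside a compact set. Since $1/H_v^0$ is
integrable, this gives admissible heights $H^-\le H\le H^+$ for which
$c_{H^-}-c_{H^+}$ is arbitrarily small. Theorem~\ref{thm:main} then shows that
$N_{U,H}(B)\sim c_HB(\log B)^7$. As this holds for all metrics, the points of
$U(K)$ are equidistributed in the sense of \cite[\S 3]{Pey95}.

\end{document}
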